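\documentclass[conference]{IEEEtran}
\usepackage[margin=0.7in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Key Capacity with Limited One-Way Communication for Arbitrary Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tradeoff between secret key and one-way public communication for every jointly Gaussian source with an eavesdropper. It is given by water-filling over the generalized eigenvalues of two conditional covariance matrices. No product structure or commutativity is needed. The result is single-shot: the optimal key length equals the water-filling value up to square-root terms whose constants depend on neither the dimension nor the covariances. We deduce a closed-form key capacity, with an exponential strong converse, for all memoryless vector Gaussian sources and for multivariate stationary processes under Szeg\H{o}'s condition alone. For band-limited processes the water-filling takes place with respect to the equilibrium measure of the band, not Lebesgue measure.
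\end{abstract}

\section{Introduction}
Two terminals with correlated observations $X$ and $Y$ can agree, by public discussion, on a key that is hidden from an eavesdropper who observes $Z$ \cite{maurer,ac}. If only the first terminal talks, and at rate $r$, the largest key rate $R(r)$ of a discrete memoryless source is an optimization over two auxiliary random variables \cite{cn}. For vector Gaussian sources, Watanabe and Oohama \cite{wo} reduced it to an optimization over a covariance matrix, and evaluated the limit $r\to\infty$. Liu, Cuff and Verd\'u \cite{lcv14} sought an explicit answer. They found a water-filling formula when separate linear maps at the three observers turn the source into a product source. This requires two matrices to commute, which fails for generic vector sources. For general covariances, \cite{lcv16} gives the slope at $r=0$, and the later results of \cite{xucao} remain matrix optimizations. To our knowledge the curve between its two ends has not been found.

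We find the whole curve, for every Gaussian source. Let $\Sigma_{X|Y}$ and $\Sigma_{X|Z}$ be the conditional covariance matrices of $X$, let
\begin{align}\label{beta}
1+\beta_1,\dots,1+\beta_d\ \text{ be the eigenvalues of }\ \Sigma_{X|Y}^{-1}\Sigma_{X|Z},
\end{align}
and put
\begin{align}\label{F}
F(c)=\max_{\substack{c_i\ge0\\ \sum c_i\le c}}\ \sum_{i=1}^d\frac12\log\big(1+\beta_i^+(1-e^{-2c_i})\big).
\end{align}
For a memoryless source, $R(r)=F(r)$. This is a consequence of a stronger statement, Theorem~\ref{main}, which involves no blocklength. From a \emph{single} observation of $(X,Y,Z)$ and $c$ nats of communication, the longest key has $F(c)$ nats, up to square-root corrections with absolute constants. The theorem holds even in infinite dimension.

Sources with memory therefore need no further coding arguments. The process formula of \cite{lcv14,lcv16} concerns scalar processes with absolutely summable correlations. We obtain it for vector processes, where the spectral matrices need not commute, and we allow unbounded densities and singular spectral components. We also treat band-limited processes, for which that formula reads $0/0$ outside the band. Discarding those frequencies gives the wrong answer. The correct weight on the band is its equilibrium measure, which has mass one however narrow the band is.

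The formula rests on one observation: the covariance of $X$ itself is irrelevant. Only two matrices have to be diagonalized, and a congruence always does this. The converse then enhances the legitimate receiver, a technique of \cite{wss} that was brought to key agreement in \cite{wo}. Our explicit enhancement parallels the generalized-eigenvalue solution of the MIMO wiretap channel \cite{bustin}. We combine it with likelihood-ratio estimates and a change of measure in the spirit of \cite{tw15,tw20}, and with Gaussian concentration. The final step is a smoothed Brascamp--Lieb inequality in the sense of \cite{smooth}, where Gaussian strong converses for common randomness generation were proved. The direct part uses the Poisson construction of \cite{sfrl,pml} and privacy amplification \cite{bbcm}. Related second-order bounds, for fixed memoryless sources, are in \cite{hentila,cao}.

\section{Preliminaries}\label{prelim}
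Logarithms are natural and $x^+=\max\{x,0\}$. Let $X\in\mathbb{R}^d$, $Y$ and $Z$ be zero-mean and jointly Gaussian. Terminal A maps $X$, possibly at random, to a public message $W\in\cW$ and a key $K\in\cK$, where both sets are finite. Terminal B computes $\hat K$ from $(W,Y)$. This is a \emph{$(c,\epsilon,\delta)$-scheme} if
\begin{align}
\log|\cW|\le c,\qquad \PP[K\ne\hat K]&\le\epsilon,\label{rel}\\
d_{\rm TV}\big(P_{KWZ},\,{\rm unif}_{\cK}\times P_{WZ}\big)&\le\delta.\label{sec}
\end{align}
Let $\ell(c,\epsilon,\delta)$ be the supremum of $\log|\cK|$ over such schemes. It depends on the source only through $P_{XY}$ and $P_{XZ}$.

For a sequence of sources indexed by $n$, the key capacity $R(r)$ is the supremum of $\liminf\frac1n\log|\cK|$ over schemes with $\limsup\frac1n\log|\cW|\le r$ and $\epsilon,\delta\to0$. Our schemes will have exponentially small $\delta$. The capacities below are therefore unchanged under the criterion $\log|\cK|-H(K|W,Z)\to0$ of \cite{lcv14}.

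We assume $\Sigma_{X|Y}\succ0$. This excludes only trivial cases. If a linear functional of $X$ is known to B but not to the eavesdropper, its fine digits give an arbitrarily long key without communication. Functionals known to both can be removed by conditioning on them.

There is an invertible matrix $A$ with $A\Sigma_{X|Y}A^{\sf T}=I$ and $A\Sigma_{X|Z}A^{\sf T}$ diagonal. Replacing $X$ by $AX$, we assume in the proofs that
\begin{align}\label{normal}
\Sigma_{X|Y}=I,\qquad \Sigma_{X|Z}=\diag(1+\beta_i).
\end{align}
The coordinates of $X$ are in general still dependent.

For $\beta>\mu>0$ define
\begin{align}
r_\mu(\beta)=\frac12\log\frac{\beta(\mu+1)}{(\beta+1)\mu},\quad
R_\mu(\beta)=\frac12\log\frac{\beta+1}{\mu+1},
\end{align}
and let both be zero for $\beta\le\mu$. The optimality conditions for \eqref{F} show that $c_i=r_\mu(\beta_i)$ is a maximizer when $c=\sum_ir_\mu(\beta_i)$, and that
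\begin{align}\label{param}
F\Big(\sum_i r_\mu(\beta_i)\Big)=\sum_i R_\mu(\beta_i).
\end{align}
If some $\beta_i>0$, every $c>0$ arises from some $\mu$. Otherwise $F\equiv0$. The function $F$ is concave and nondecreasing with $F(0)=0$, so
\begin{align}\label{conc}
F(c)\le F(c')\le \frac{c'}{c}F(c),\qquad 0<c\le c'.
\end{align}

\section{Main Results}
\subsection{Key Length from a Single Observation}
\begin{theorem}\label{main}
Let $(X,Y,Z)$ be any source as in Section~\ref{prelim}. For $c\ge0$ and $\kappa\ge1$ put
\begin{align}
c_\pm=\big(c\pm(2\sqrt{\kappa c}+6\kappa)\big)^+,\qquad F_\pm=F(c_\pm).
\end{align}
1) If $\epsilon+\delta\le1-5e^{-\kappa}$, then
\begin{align}\label{upper}
\ell(c,\epsilon,\delta)\le F_++2\sqrt{\kappa F_+}+4\sqrt{\kappa c}+9\kappa.
\end{align}
2) If $\min\{\epsilon,\delta\}\ge9e^{-\kappa}$, then
\begin{align}\label{lower}
\ell(c,\epsilon,\delta)\ge F_--2\sqrt{\kappa F_-}-4\sqrt{\kappa c}-9\kappa.
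\end{align}
\end{theorem}

\begin{proof}[Proof of 1)]
Fix a scheme, and write $T=(W,K)$ and $L=\log|\cK|$.

\emph{Step 1: enhancement.} For each $i$ with $\beta_i>0$ let
\begin{align}
S_i=\frac{X_i-\E[X_i|Z]}{\sqrt{1+\beta_i}},\quad
V_i=\rho_iS_i+\sqrt{1-\rho_i^2}\,N_i,
\end{align}
where $\rho_i=\sqrt{\beta_i/(1+\beta_i)}$ and $N$ is a standard Gaussian vector independent of $(X,Z,T)$. By \eqref{normal}, each of $S$ and $V$ is standard Gaussian and independent of $Z$, and
\begin{align}
\Sigma_{X|Z,V}=\diag(\min\{1+\beta_i,1\})\preceq\Sigma_{X|Y}.
\end{align}
By Lemma~\ref{degrade}, B can use $(Z,V)$ to simulate a vector with the same joint law with $X$ as $Y$. We may thus assume that $\hat K$ is computed from $(W,Z,V)$ and independent randomness. Both \eqref{rel} and \eqref{sec} still hold.

\emph{Step 2: a likely event.} Define
\begin{align}
\xi=-\log P(T|Z,V),\qquad \zeta=-\log P(T|Z).
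\end{align}
Consider the event $\mathcal{S}=\{P(K|W,Z)\le e^{\kappa}/|\cK|\}$. For each $(w,z)$ at most $e^{-\kappa}|\cK|$ keys violate this inequality. So \eqref{sec} gives $\PP[\mathcal{S}^c]\le\delta+e^{-\kappa}$.

Given $(Z,V)$ and B's randomness, each $w$ is decoded to a single key. Summing over $w$ gives
\begin{align}
\PP[K=\hat K,\ \xi>c+\kappa]&\le|\cW|e^{-c-\kappa}\le e^{-\kappa},\\
\PP[K=\hat K,\ \mathcal{S},\ \zeta-\xi<L-2\kappa]&\le e^{-\kappa}.
\end{align}
For the second line, note that on that event $P(T|Z,V)\le e^{-2\kappa}|\cK|P(T|Z)\le e^{-\kappa}P(W|Z)$. Hence, with
\begin{align}
u=\min\{c+\kappa,\ \zeta-L+2\kappa\},
\end{align}
we have $\PP[\xi\le u]\ge1-\epsilon-\delta-3e^{-\kappa}\ge2e^{-\kappa}$.

\emph{Step 3: change of measure.} Let
\begin{align}
\mathcal{G}=\big\{\PP[\xi\le u\,|\,T,S,Z]\ge e^{-\kappa}\big\}.
\end{align}
Then $\PP[\mathcal{G}]\ge e^{-\kappa}$. Let $Q$ be the original law $P$ conditioned on $\mathcal{G}$, so that $D(Q\|P)\le\kappa$. Since $\mathcal{G}$ is determined by $(T,S,Z)$, the vector $N$ remains standard Gaussian and independent of $(T,S,Z)$ under $Q$. The variables $\xi$ and $\zeta$ keep their definitions in terms of $P$.

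Under $P$, given $(Z,V)=(z,v)$, the $S_i$ are independent with means $\rho_iv_i$ and variances $1-\rho_i^2$. Moreover $P(t|z,v)$ is the average of $P(t|S,z)\in[0,1]$ under this law. By Lemma~\ref{lip}, $\sqrt{2\xi}$ is a $1$-Lipschitz function of the vector with coordinates
\begin{align}
\frac{\rho_iV_i}{\sqrt{1-\rho_i^2}}=\frac{\rho_i^2S_i}{\sqrt{1-\rho_i^2}}+\rho_iN_i.
\end{align}
So for fixed $(T,S,Z)$ it is $1$-Lipschitz in $N$. Such a function has variance at most one, and falls $x$ below its mean with probability at most $e^{-x^2/2}$ \cite[Thms.~3.20, 5.6]{blm}. On $\mathcal{G}$ we have $0\le u\le c+\kappa$, and it follows that the conditional mean of $\sqrt{2\xi}$ is at most $\sqrt{2u}+\sqrt{2\kappa}$. Thus, on $\mathcal{G}$,
\begin{align}
\E[\xi|T,S,Z]&\le(\sqrt u+\sqrt\kappa)^2+\tfrac12\nonumber\\
&\le u+2\sqrt{\kappa c}+4\kappa.
\end{align}
Using the two terms in $u$ in turn,
\begin{align}
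\E_Q[\xi]&\le c_+-\kappa,\label{e1}\\
\E_Q[\zeta-\xi]&\ge L-2\sqrt{\kappa c}-6\kappa.\label{e2}
\end{align}
If no $\beta_i$ is positive, then $\xi=\zeta$ and \eqref{e2} proves the claim. Otherwise choose $\mu$ with $\sum_ir_\mu(\beta_i)=c_+$.

\emph{Step 4: the entropy inequality.} Let $\gamma$ be the standard Gaussian law and
\begin{align}
D_S&=D(Q_{S|TZ}\|\gamma\,|\,Q_{TZ}),\\
D_V&=D(Q_{V|TZ}\|\gamma\,|\,Q_{TZ}).
\end{align}
By Bayes' rule, $dP_{V|TZ}/d\gamma=e^{\zeta-\xi}$ and $dP_{S|TZ}/d\gamma\le e^{\zeta}$. Consequently
\begin{align}
D_V\ge\E_Q[\zeta-\xi],\qquad D_S\le\kappa+\E_Q[\zeta].
\end{align}
These expectations are finite because $Q\le e^\kappa P$ and $T$ is finitely valued. With \eqref{e1} and \eqref{e2} we get
\begin{align}
(1+\mu)D_V-\mu D_S&\ge\E_Q[\zeta-\xi]-\mu(\kappa+\E_Q[\xi])\nonumber\\
&\ge L-2\sqrt{\kappa c}-6\kappa-\mu c_+.\label{e3}
\end{align}
On the other hand, Lemma~\ref{epi} and \eqref{param} give
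\begin{align}\label{e4}
(1+\mu)D_V-\mu D_S\le F_+-\mu c_++\E_Q[\Theta],
\end{align}
where $\Theta=\sum_i\theta_i(S_i^2-1)$ and $\theta_i=\frac{(\beta_i-\mu)^+}{2(1+\beta_i)}$.

It remains to bound $\E_Q[\Theta]$ without reference to the dimension. We have $0\le\theta_i<\frac12$ and
\begin{align}
\theta_i\le-\tfrac12\log(1-2\theta_i)=R_\mu(\beta_i),
\end{align}
so $\sum_i\theta_i^2\le F_+/2$. Since $-x-\frac12\log(1-2x)\le x^2/(1-2x)$ on $[0,\frac12)$,
\begin{align}
\log\E_P[e^{s\Theta}]\le\frac{s^2F_+/2}{1-s},\qquad0<s<1.
\end{align}
Lemma~\ref{gamma} yields $\E_Q[\Theta]\le\sqrt{2\kappa F_+}+\kappa$. Combining this with \eqref{e3} and \eqref{e4}, the terms $\mu c_+$ cancel and
\begin{align}
L\le F_++\sqrt{2\kappa F_+}+2\sqrt{\kappa c}+7\kappa.
\end{align}
This implies \eqref{upper}.
\end{proof}

\begin{proof}[Proof of 2)]
We may assume that the right side of \eqref{lower} is positive. Choose $\mu$ with $\sum_ir_\mu(\beta_i)=c_-$.

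\emph{Step 1: the test channel.} For the $m$ indices with $\beta_i>\mu$, let $U_i$ be $X_i$ plus independent Gaussian noise of variance $\sigma_i^2=1/(e^{2r_\mu(\beta_i)}-1)$. Write $p(u|x)$, $p(u|y)$ and $p(u|z)$ for the conditional densities of $U$, and let
\begin{align}
\imath_Y=\log\frac{p(U|X)}{p(U|Y)},\qquad\imath_Z=\log\frac{p(U|X)}{p(U|Z)}.
\end{align}
By \eqref{normal}, each of these is a sum of $m$ independent terms. The means of the $i$th terms are
\begin{align}
\tfrac12\log(1+\sigma_i^{-2})&=r_\mu(\beta_i),\\
\tfrac12\log(1+(1+\beta_i)\sigma_i^{-2})&=r_\mu(\beta_i)+R_\mu(\beta_i).
\end{align}
Thus $\E[\imath_Y]=c_-$ and $\E[\imath_Z]=c_-+F_-$.

A term with mean $I_i$ has the form $I_i+\frac12(B^2-C^2)$, where $B$ and $C$ are standard Gaussians with correlation $e^{-I_i}$. It is therefore distributed as $I_i+\sqrt{1-e^{-2I_i}}\,GG'$, with $G$ and $G'$ independent standard Gaussians. Now $\E[e^{sGG'}]=(1-s^2)^{-1/2}$ and $1-e^{-2I_i}\le2I_i$. So for $\imath\in\{\imath_Y,\imath_Z\}$ with mean $I$,
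\begin{align}
\log\E[e^{\pm s(\imath-I)}]\le\frac{s^2I}{1-s},\qquad0<s<1.
\end{align}
Put $h=c_-+F_--2\sqrt{\kappa(c_-+F_-)}-\kappa$. By Lemma~\ref{gamma},
\begin{align}
\PP[\imath_Y>c_-+2\sqrt{\kappa c}+\kappa]&\le e^{-\kappa},\label{t1}\\
\PP[\imath_Z<h]&\le e^{-\kappa}.\label{t2}
\end{align}

\emph{Step 2: the code.} Take
\begin{align}
|\cW|=\big\lceil e^{c_-+2\sqrt{\kappa c}+2\kappa}\big\rceil,\quad
|\cK|=\big\lfloor e^{h-4\kappa}/|\cW|\big\rfloor.
\end{align}
Then $\log|\cW|\le c_-+2\sqrt{\kappa c}+3\kappa\le c$. Since rounding loses at most $\log2\le\kappa$, the length $\log|\cK|$ is at least the right side of \eqref{lower}.

Let $\Pi=\{(U_j,\tau_j)\}$ be a Poisson process with Lebesgue intensity on $\mathbb{R}^m\times(0,\infty)$, independent of the source. Give its points independent uniform marks $(W_j,K_j)\in\cW\times\cK$. Terminal A finds the index $J$ that minimizes $\tau_j/p(U_j|X)$, and sets $(W,K)=(W_J,K_J)$. Terminal B minimizes $\tau_j/p(U_j|Y)$ over the points with $W_j=W$, and outputs the key mark of the minimizer.

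Let $\tau^*=\tau_J/p(U_J|X)$. Given the source, $U_J\sim p(\cdot|X)$, and $\tau^*$ is an independent unit exponential. Given also $(U_J,\tau^*)$, the other points form a Poisson process of intensity at most one \cite{sfrl,pml}. We evaluate $\imath_Y$ and $\imath_Z$ at $U=U_J$.

\emph{Step 3: agreement.} An error requires another point with mark $W$ in the region $\{(u,\tau):\tau\le\tau^*e^{\imath_Y}p(u|Y)\}$, whose measure is $\tau^*e^{\imath_Y}$. By \eqref{t1},
\begin{align}
\PP[K\neq\hat K]\le e^{-\kappa}+\frac{e^{c_-+2\sqrt{\kappa c}+\kappa}}{|\cW|}\le2e^{-\kappa}.
\end{align}

\emph{Step 4: secrecy.} Let $\mathcal{H}=\{\imath_Z\ge h,\ e^{-\kappa}\le\tau^*\le\kappa\}$. By \eqref{t2}, $\PP[\mathcal{H}^c]\le3e^{-\kappa}$. Put $q_j=\PP[J=j,\,\mathcal{H}\,|\,Z,\Pi]$. On the event $\{J=j\}\cap\mathcal{H}$,
\begin{align}
p(U_j|X)\ge\tau_j/\kappa,\qquad p(U_j|Z)\le e^{\kappa-h}\tau_j.
\end{align}
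So $q_j=0$ unless the second inequality holds. Since $\E[p(U_j|X)\,|\,Z,\Pi]=p(U_j|Z)$, Markov's inequality applied to the first gives
\begin{align}
q_j\le\kappa\,p(U_j|Z)/\tau_j\le e^{2\kappa-h}.
\end{align}
Let $M=|\cW||\cK|\le e^{h-4\kappa}$. The marks are independent of the $q_j$. Averaging over the marks and using Cauchy--Schwarz,
\begin{align}
&\E\sum_{w,k}\Big|\sum_jq_j\Big(1\{(W_j,K_j)=(w,k)\}-\frac1M\Big)\Big|\nonumber\\
&\qquad\le\sqrt{M\max_jq_j}\le e^{-\kappa}.
\end{align}
Hence, on average over the marked process, $P_{KWZ}$ is within total variation $3e^{-\kappa}+\frac12e^{-\kappa}$ of ${\rm unif}_{\cK\times\cW}\times P_Z$. The distance in \eqref{sec} is at most twice this. The error probability plus that distance therefore has mean at most $9e^{-\kappa}$, and some realization of the marked process is a $(c,\epsilon,\delta)$-scheme.
\end{proof}

\begin{remark}[Infinite dimension]
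Let $X$, $Y$ and $Z$ be countable jointly Gaussian families, such as mean-square continuous waveforms on an interval. Suppose $\Sigma_{X^m|Y}\succ0$ for all $m$, where $X^m$ denotes the first $m$ coordinates. Let $F_m$ be the function \eqref{F} for $(X^m,Y,Z)$. Theorem~\ref{main} holds with $F=\sup_mF_m$.

Indeed, it applies to $(X^m,Y,Z)$, because $\E[X^m|Y]$ and $\E[X^m|Z]$ are finite-dimensional sufficient statistics. This gives \eqref{lower}. For \eqref{upper}, replace A's kernel $P(t|X)$ by $P(t|X^m)$. By martingale convergence this changes $\epsilon$ and $\delta$ by $o(1)$ as $m\to\infty$. Apply the theorem with any $\kappa'>\kappa$, and let $\kappa'\downarrow\kappa$ using \eqref{conc}.
\end{remark}

\subsection{Memoryless Vector Sources}
Theorem~\ref{main} reduces every asymptotic question to the behavior of $F$.

\begin{corollary}\label{asym}
Consider a sequence of Gaussian sources whose functions \eqref{F} satisfy $\frac1nF_n(nr)\to\varphi<\infty$ for some $r>0$. Then $R(r)=\varphi$. Every key rate below $\varphi$ is achievable with $\epsilon$ and $\delta$ exponentially small in $n$. At every key rate above $\varphi$, all schemes of communication rate $r$ have $\epsilon+\delta\ge1-5e^{-\eta n}$ for some $\eta>0$ and all large $n$.
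\end{corollary}
\begin{proof}
Take $c=nr+o(n)$ and $\kappa=\eta n$. By \eqref{conc}, the right sides of \eqref{upper} and \eqref{lower} are both $n(\varphi+O(\sqrt\eta)+o(1))$. Choose $\eta$ small.
\end{proof}

\begin{theorem}\label{vector}
For i.i.d.\ copies of a Gaussian triple with $\Sigma_{X|Y}\succ0$, we have $R(r)=F(r)$ for all $r>0$, with the exponential bounds of Corollary~\ref{asym}. Explicitly, with $\beta_i$ as in \eqref{beta}, the curve is traced by
\begin{align}
r&=\frac12\sum_{i:\beta_i>\mu}\log\frac{\beta_i(\mu+1)}{(\beta_i+1)\mu},\\
R&=\frac12\sum_{i:\beta_i>\mu}\log\frac{\beta_i+1}{\mu+1},\qquad\mu>0,
\end{align}
and $R\equiv0$ if no $\beta_i$ is positive.
\end{theorem}
\begin{proof}
For $n$ copies each eigenvalue is repeated $n$ times, so $F_n(nr)=nF(r)$ by concavity. Apply Corollary~\ref{asym} and \eqref{param}.
\end{proof}

For a product source, $1+\beta_i=(1-\rho_{X_iZ_i}^2)/(1-\rho_{X_iY_i}^2)$, and we recover the formula of \cite{lcv14}. For a non-commuting example, let $X_1,X_2,N,N'$ be independent standard Gaussians, and let
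\begin{align}
Y=X_1+N,\qquad Z=X_1+X_2+N'.
\end{align}
The eigenvalues in \eqref{beta} are $1\pm1/\sqrt3$, so
\begin{align}
R(r)=\tfrac12\log\big(1+(1-e^{-2r})/\sqrt3\big).
\end{align}
Terminal A should quantize $X_1-\frac{\sqrt3-1}{2}X_2$, although $X_2$ is independent of $(X_1,Y)$. Using $X_1$ alone would replace $1/\sqrt3$ by $1/3$.

\begin{remark}
The bounds of Theorem~\ref{main} are uniform in the number of samples. As $n\to\infty$, $nF(c/n)$ increases to $c\max_i\beta_i^+$. With unlimited samples and fixed $\epsilon,\delta>0$ with $\epsilon+\delta<1$, the longest key therefore has $c\max_i\beta_i^++O(\sqrt c)$ nats as $c\to\infty$. This is a strong converse for the initial efficiency studied in \cite{lcv14,lcv16}.
\end{remark}

\subsection{Stationary Processes}
Now let $(X_k,Y_k,Z_k)$ be a stationary Gaussian vector process with $X_k\in\mathbb{R}^d$. Each party observes its own process at times $1,\dots,n$. We consider two classes.

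\emph{(a) Szeg\H{o} class.} The absolutely continuous part of the spectral measure is $\mathsf{S}(\omega)\,d\omega/2\pi$. The principal submatrices of $\mathsf{S}$ for $(X,Y)$ and for $(X,Z)$ have integrable log-determinants. The singular part is arbitrary. Here we set $\nu(d\omega)=d\omega/2\pi$.

\emph{(b) Band-limited class.} The spectral measure is $\mathsf{S}(\omega)w(\omega)\,d\omega/2\pi$. The scalar $w$ is integrable, positive almost everywhere on a finite union $E$ of nondegenerate closed arcs of the circle, and zero elsewhere. On $E$, the matrix $\mathsf{S}$ is continuous and its two principal submatrices above are positive definite. Here $\nu$ is the equilibrium measure of $E$, that is, the probability measure on $E$ with least logarithmic energy. For $E=[-B,B]$,
\begin{align}
\nu(d\omega)=\frac{\cos(\omega/2)\,d\omega}{2\pi\sqrt{\sin^2(B/2)-\sin^2(\omega/2)}}.
\end{align}

In both cases let $\mathsf{S}_{X|Y}=\mathsf{S}_X-\mathsf{S}_{XY}\mathsf{S}_Y^{-1}\mathsf{S}_{YX}$, and define $\mathsf{S}_{X|Z}$ likewise. Let $1+\beta_i(\omega)$ be the eigenvalues of $\mathsf{S}_{X|Y}^{-1}\mathsf{S}_{X|Z}$.

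\begin{theorem}\label{process}
For a process in class (a) or (b), the key capacity at positive communication rates is traced by
\begin{align}
r&=\int\sum_{i=1}^dr_\mu(\beta_i(\omega))\,\nu(d\omega),\label{pr}\\
R&=\int\sum_{i=1}^dR_\mu(\beta_i(\omega))\,\nu(d\omega),\qquad\mu>0,\label{pR}
\end{align}
and $R\equiv0$ if all $\beta_i\le0$ almost everywhere for $\nu$. The exponential bounds of Corollary~\ref{asym} hold.
\end{theorem}
\begin{proof}
\emph{Step 1: determinants.} Consider a stationary $D$-dimensional process with spectral matrix $\mathsf{S}'$, and let $\Gamma_n$ be the covariance of $n$ consecutive samples. We use the limit
\begin{align}\label{szego}
\frac1n\log\det\Gamma_n-Dg_n\to\int\log\det\mathsf{S}'\,d\nu.
\end{align}
In case (a) it holds with $g_n=0$ whenever $\log\det\mathsf{S}'$ is integrable, whatever the singular part. This is the multivariate Szeg\H{o} theorem \cite{wm}. In case (b) it is Lemma~\ref{band}, with $g_n$ depending only on $w$.

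Fix $t>0$, and take two independent copies $(X',Z')$ and $(X'',Y'')$ of the respective pairs of processes. The conditional covariance of $n$ samples of $X'+\sqrt t\,X''$ given $n$ samples of $(Z',Y'')$ is
\begin{align}
\Sigma_{X^n|Z^n}+t\,\Sigma_{X^n|Y^n}.
\end{align}
Its determinant is the ratio of the covariance determinants of $(X'+\sqrt t\,X'',Z',Y'')$ and $(Z',Y'')$. Likewise $\det\Sigma_{X^n|Y^n}$ is the ratio of those of $(X,Y)$ and $Y$.

The limit \eqref{szego} applies to all four processes. In case (a), the positive parts of their spectral log-determinants are integrable by comparison with traces. The negative parts are integrable by the hypothesis and $\mathsf{S}_{X|Z}+t\mathsf{S}_{X|Y}\succeq\mathsf{S}_{X|Z}$. On dividing the two ratios, the terms $g_n$ cancel.

Let $m_n$ put mass $1/n$ at each of the $dn$ eigenvalues of $\Sigma_{X^n|Y^n}^{-1}\Sigma_{X^n|Z^n}$. Let $m$ be the sum over $i$ of the laws of $1+\beta_i(\omega)$ under $\nu$. We have shown that, for all $t>0$,
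\begin{align}\label{logs}
\int\log(\lambda+t)\,dm_n\to\int\log(\lambda+t)\,dm<\infty.
\end{align}

\emph{Step 2: eigenvalues.} Regard $m_n$ and $m$ as measures of mass $d$ on the compact interval $[0,\infty]$. By \eqref{logs}, every weak limit point of $m_n$ agrees with $m$ on the continuous functions $\log\frac{\lambda+t}{\lambda+1}$. Differentiating in $t$, it has the same Stieltjes transform as $m$. It also has the same mass, so it equals $m$. Thus $m_n\to m$ weakly.

The functions $r_\mu(\lambda-1)$ and $R_\mu(\lambda-1)-\frac12\log(\lambda+1)$ extend continuously to $[0,\infty]$. Using \eqref{logs} once more with $t=1$, we conclude that
\begin{align}
r_n=\int r_\mu(\lambda-1)\,dm_n,\quad R_n=\int R_\mu(\lambda-1)\,dm_n
\end{align}
converge to \eqref{pr} and \eqref{pR}.

If $m(\lambda>1)>0$, then \eqref{pr} takes every value $r>0$ as $\mu$ varies. For such a $\mu$, \eqref{param} gives $F_n(nr_n)=nR_n$, and \eqref{conc} gives $\frac1nF_n(nr)\to R$. If $m(\lambda>1)=0$, the same convergence argument gives $\frac1nF_n\le\frac12\int(\log\lambda)^+dm_n\to0$. In both cases Corollary~\ref{asym} completes the proof.
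\end{proof}

\begin{remark}
As a check on (b), let $\mathsf{S}$ be constant on $E$. All block covariances are then Kronecker products with one positive definite Toeplitz matrix. Every party can undo that matrix, so the capacity equals that of the memoryless source with covariance $\mathsf{S}$, for any bandwidth. The effect relies on unlimited precision. Adding independent white noise to all components puts the process in class (a), where frequencies outside $E$ contribute nothing.
\end{remark}

\section{Discussion}
Rate splitting was shown in \cite{lcv14} to be optimal for product sources. Our results show that, for Gaussian sources, the product structure was never needed. In the basis \eqref{normal}, the errors made by B are independent across coordinates, and so are those of the eavesdropper. This is enough for separate scalar test channels to be optimal, however the coordinates themselves are correlated.

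We have not optimized the constants in Theorem~\ref{main}, and we do not claim the exact second-order term. Our results also concern one-way communication only. If B may reply, the joint law of $(X,Y,Z)$ matters, and the first step of the converse, which alters that law, is no longer available.

\appendix
\begin{lemma}\label{degrade}
Let $(X,Y)$ and $(X,\tilde Y)$ be Gaussian with $\Sigma_{X|\tilde Y}\preceq\Sigma_{X|Y}$. Then some channel with input $\tilde Y$ has an output $Y'$ for which $(X,Y')$ has the law of $(X,Y)$.
\end{lemma}
\begin{proof}
Let $A,B,C$ be independent zero-mean Gaussian vectors with covariances $\Sigma_X-\Sigma_{X|Y}$, $\Sigma_{X|Y}-\Sigma_{X|\tilde Y}$ and $\Sigma_{X|\tilde Y}$. Then $(A+B+C,A+B)$ has the law of $(X,\E[X|\tilde Y])$, and $(A+B+C,A)$ has the law of $(X,\E[X|Y])$. Given $A+B$, the vector $A$ is independent of $A+B+C$. So $\E[X|Y]$ can be simulated from $\E[X|\tilde Y]$. Finally, $Y$ can be simulated from $\E[X|Y]$, because $X-\E[X|Y]$ is independent of $Y$.
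\end{proof}

The next fact is a standard form of Gaussian smoothing.
\begin{lemma}\label{lip}
Let $a:\mathbb{R}^m\to[0,1]$ be measurable and not almost everywhere zero. Let $f(x)=\E[a(x+G)]$ with $G\sim\gamma$. Then $\sqrt{-2\log f}$ is $1$-Lipschitz.
\end{lemma}
\begin{proof}
Unless $f\equiv1$, the function $f$ is smooth with values in $(0,1)$. Fix $x$ and let $dQ/d\gamma=a(x+\cdot)/f(x)$. Then $\nabla\log f(x)$ is the mean of $Q$, and $D(Q\|\gamma)\le-\log f(x)$. Among laws with a given mean $b$, the shift of $\gamma$ has the least divergence from $\gamma$, namely $|b|^2/2$. Hence $|\nabla\log f|^2\le-2\log f$, which is the claim.
\end{proof}

\begin{lemma}\label{epi}
Let $(U,S)$ have any law $Q$, with $S\in\mathbb{R}^m$. Let $V_i=\rho_iS_i+\sqrt{1-\rho_i^2}\,N_i$, where $N\sim\gamma$ is independent of $(U,S)$ and $\rho_i^2=\beta_i/(1+\beta_i)$ with $\beta_i>0$. Put $D_S=D(Q_{S|U}\|\gamma|Q_U)$ and $D_V=D(Q_{V|U}\|\gamma|Q_U)$. If $D_S<\infty$, then for every $\mu>0$,
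\begin{align}
(1+\mu)D_V-\mu D_S\le{}&\sum_i\big(R_\mu(\beta_i)-\mu r_\mu(\beta_i)\big)\nonumber\\
&+\sum_i\frac{(\beta_i-\mu)^+}{2(1+\beta_i)}\E[S_i^2-1].\label{lemepi}
\end{align}
\end{lemma}
\begin{proof}
First let $m=1$ and let $U$ be constant. Put $b=\E[S^2]$ and let $\sigma=e^{2h(S)}/2\pi e$ be the entropy power of $S$. Then $2D_S=b-1-\log\sigma$. By the entropy power inequality \cite{ct},
\begin{align}
2D_V\le\rho^2(b-1)-\log(1-\rho^2+\rho^2\sigma).
\end{align}
Note that $(1+\mu)\rho^2-\mu=(\beta-\mu)/(1+\beta)$.

If $\beta\le\mu$, concavity of the logarithm gives $D_V\le\rho^2D_S$, so the left side of \eqref{lemepi} is at most zero. If $\beta>\mu$, twice the left side is at most
\begin{align}
\frac{\beta-\mu}{1+\beta}(b-1)+\mu\log\sigma-(1+\mu)\log\frac{1+\beta\sigma}{1+\beta}.
\end{align}
The sum of the last two terms is largest at $\sigma=\mu/\beta$, where it equals $2R_\mu(\beta)-2\mu r_\mu(\beta)$. This proves the scalar case.

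In general, let $U_i=(U,V^{i-1})$. The chain rule gives
\begin{align}
D_V&=\sum_iD(Q_{V_i|U_i}\|\gamma|Q_{U_i}),\\
D_S&\ge\sum_iD(Q_{S_i|U_i}\|\gamma|Q_{U_i}).
\end{align}
The second line also uses convexity of divergence and the Markov chain $V^{i-1}-(U,S^{i-1})-S_i$. The noise $N_i$ is independent of $(U_i,S_i)$. Apply the scalar case for each value of $U_i$, average, and sum over $i$.
\end{proof}

\begin{lemma}\label{gamma}
Suppose $v,\kappa>0$ and $\log\E_P[e^{s\Theta}]\le s^2v/(1-s)$ for $0<s<1$. Let $x=2\sqrt{\kappa v}+\kappa$. Then $P[\Theta\ge x]\le e^{-\kappa}$, and $\E_Q[\Theta]\le x$ whenever $D(Q\|P)\le\kappa$.
\end{lemma}
\begin{proof}
For $s=\sqrt\kappa/(\sqrt\kappa+\sqrt v)$ we have $\kappa+s^2v/(1-s)=sx$. The first claim is Chernoff's bound. The second follows from $s\E_Q[\Theta]\le D(Q\|P)+\log\E_P[e^{s\Theta}]$.
\end{proof}

\begin{lemma}\label{band}
Let $w$, $E$ and $\nu$ be as in class (b), and let $\mathsf{S}'$ be a continuous positive definite $D\times D$ matrix function on $E$. Let $\Gamma_n$ and $T_n$ be the Toeplitz matrices of order $n$ with symbols $\mathsf{S}'w$ and $w$. Then \eqref{szego} holds with $g_n=\frac1n\log\det T_n$.
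\end{lemma}
\begin{proof}
Let $\phi_0,\phi_1,\dots$ be the orthonormal polynomials in $z=e^{i\omega}$ for the measure $w\,d\omega/2\pi$. Since $w>0$ almost everywhere on $E$, this measure is regular, by the Erd\H{o}s--Tur\'an criterion \cite[Thm.~4.1.1]{st}. For regular measures, the probability measures
\begin{align}
\nu_n(d\omega)=\frac1n\sum_{j<n}|\phi_j|^2\,w\,\frac{d\omega}{2\pi}
\end{align}
converge weakly to the equilibrium measure $\nu$ \cite{simon}.

In $L^2(w\,d\omega/2\pi;\mathbb{C}^D)$, let $P_n$ be the projection onto polynomials of degree less than $n$. Let $M_n$ be the compression of multiplication by $\mathsf{S}'$ to the range of $P_n$. Changing from the monomial basis to an orthonormal one shows that $\det M_n=\det\Gamma_n/(\det T_n)^D$.

If $f$ is a matrix trigonometric polynomial, the rank of $(I-P_n)fP_n$ is bounded independently of $n$. By uniform approximation, the Hilbert--Schmidt norm of $(I-P_n)\mathsf{S}'P_n$ is $o(\sqrt n)$. So $P_n(\mathsf{S}')^k(I-P_n)\mathsf{S}'P_n$ has trace norm $o(n)$ for every $k$. By induction on $k$,
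\begin{align}
\frac1n\tr M_n^k&=\frac1n\tr\big[P_n(\mathsf{S}')^kP_n\big]+o(1)\nonumber\\
&=\int\tr\big[(\mathsf{S}')^k\big]\,d\nu_n+o(1),
\end{align}
which converges to $\int\tr[(\mathsf{S}')^k]\,d\nu$. The spectra of $M_n$ and $\mathsf{S}'(\omega)$ lie in one compact subinterval of $(0,\infty)$. Approximating the logarithm uniformly by polynomials there gives $\frac1n\log\det M_n\to\int\log\det\mathsf{S}'\,d\nu$.
\end{proof}

\end{document}
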